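\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\slm}{\mathfrak{sl}_m}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Improved uniform diameter bounds for $SL_m(\Z/p^n\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime, let $m\geq 2$, and put $G_n:=SL_m(\Z/p^n\Z)$. We prove that
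\[ \diam(G_n,S)\leq C\cdot\log^{d_m}(|G_n|) \]
for all $n$ and all generating sets $S$ of $G_n$, where $C=C(p,m)$ and
\[ d_2=1.0916\ldots,\qquad d_3=1.3775\ldots,\qquad d_m<1.4405\ \text{ for all }m. \]
The earlier exponents for these groups were $3+\varepsilon$ for $m=2$ and $4+\varepsilon$ for $m>2$. Each $d_m$ is also strictly smaller than the corresponding exponent in the Solovay--Kitaev theorems of Yehuda and Kuperberg for compact Lie groups.

When $p\nmid 2m$ we show in addition that every topological generating set of $SL_m(\Zp)$ achieves the exponent $1+\varepsilon$ along a sequence of values of $n$ with polynomially bounded gaps.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$ generated by $S$, let $\diam(G,S)$ be the least $t$ such that every element of $G$ is a product of at most $t$ elements of $S\cup S^{-1}$. Let $\diam_{worst}(G)$ be the largest value of $\diam(G,S)$ over all generating sets $S$. We study this quantity for
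\[ G_n:=SL_m(\Z/p^n\Z), \]
with $p$ and $m$ fixed and $n$ growing. Here $\log|G_n|$ is comparable to $n$. Since $G_n$ has a generating set of bounded size, counting words shows that $\diam_{worst}(G_n)$ is at least a constant multiple of $n$. It is natural to expect that this is the truth.

\begin{conjecture}\label{conj}
For fixed $p$ and $m$, $\diam_{worst}(G_n)=O(\log|G_n|)$.
\end{conjecture}

For a fixed Zariski dense set of integer matrices, a logarithmic bound follows from expansion results such as those of Bourgain and Gamburd \cite{BG}, but the constant depends on the set. Bounds valid for \emph{all} generating sets began with Gamburd and Shahshahani \cite{GS}. Dinai \cite{Di1} proved $\diam_{worst}(G_n)=O(n^d)$ for every $d>3$ when $p>m=2$, and for every $d>4$ when $p\geq m>2$. Later work \cite{Di2,Va,Bra} extended poly-logarithmic bounds to many more groups. We do not know of smaller exponents for $G_n$ in the literature.

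More is known for the analogous problem in compact Lie groups, which is the subject of the Solovay--Kitaev theorem. Let $\varphi=1.6180\ldots$ and $\tau=1.8392\ldots$ be the positive roots of $x^2=x+1$ and $x^3=x^2+x+1$. Using words found by Elkasapy \cite{El} (see also \cite{ET}), Kuperberg \cite{Ku} obtained every exponent larger than $\log_\varphi 2$. For $SU(2)$, Yehuda \cite{Ye} lowered this threshold to $\log_\tau 2$. Accordingly we put
\[
\alpha:=\begin{cases}\log_\tau 2=1.1374\ldots & \text{if } m=2,\\
\log_\varphi 2=1.4404\ldots & \text{if } m>2,\end{cases}
\qquad\qquad K:=m^2-m+1 .
\]
Carrying these constructions over to $\Zp$ gives the exponent $\alpha$ for $G_n$. Our main theorem goes below $\alpha$ for every $m$.

\begin{thm}\label{thm:main}
For every prime $p$ and every $m\geq 2$,
\[ \diam_{worst}(G_n)=O\left(\log^{d_m}(|G_n|)\right),\qquad\text{where }\ d_m:=\alpha-\frac{\alpha-1}{K}. \]
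In particular $d_2=1.0916\ldots$, $d_3=1.3775\ldots$ and $d_4=1.4065\ldots$.
\end{thm}

We do not prove Conjecture \ref{conj}, nor the exponent $1+\varepsilon$ for all $n$. We do show that no generating set can keep the exponent away from $1$ at all scales.

\begin{thm}\label{thm:seq}
Assume $p\nmid 2m$ and let $\varepsilon>0$. There is a constant $C=C(p,m,\varepsilon)$ with the following property. If $S$ generates a dense subgroup of $SL_m(\Zp)$, then for every $N\geq1$ there is an $n$ with
\[ N\leq n\leq CN^{3K}\qquad\text{and}\qquad \diam(G_n,S)\leq Cn^{1+\varepsilon}. \]
In particular, if $S$ is finite then $\liminf_{n\to\infty}\log\diam(G_n,S)/\log n=1$.
\end{thm}

Solovay--Kitaev arguments need short words that are close to the identity, but not too close. They usually build such words by iterating a fixed substitution, starting from words of bounded length. We start the iteration much later. The pigeonhole principle gives words of length $O(L)$ that are trivial modulo $p^L$, and we show that one of them is nontrivial modulo $p^{CL^K}$. Thus the first $n^{1/K}$ digits are reached at linear cost. The price is that, unlike \cite{Di1,Ku,Ye}, we get no efficient algorithm.

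Several ingredients are borrowed. The two substitutions are $p$-adic versions of constructions from \cite{El} and \cite{Ye}. The passage from such words to a diameter bound follows Kuperberg's multiscale scheme \cite{Ku}. The idea of combining a uniform Tits alternative with an effective Nullstellensatz, in order to keep words away from the identity, is due to Breuillard \cite{Bre1}, who derived a weak Diophantine property from it. Our contribution is to use such an estimate, with the explicit exponent $K$, as the starting point of the iteration, together with the argument for Theorem \ref{thm:seq}.

\section{Preliminaries}

Throughout, $C,C_1,C_2,\ldots$ are positive constants that depend only on $p$ and $m$, unless other parameters are indicated. They never depend on $S$. The value of $C$ may change from one occurrence to the next.

Let $v$ be the $p$-adic valuation. The valuation of a matrix is the least valuation of its entries. Let $E_{ij}$ denote the matrix units, and put
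\[ G:=SL_m(\Zp),\qquad c:=v(2m),\qquad q:=4(m^2-1). \]

\begin{defn}
The \emph{level} of $g\in G$ is $\nu(g):=v(g-I)$. For $n\geq0$ put $\Gamma_n:=\{g\in G:\nu(g)\geq n\}$, so that $G_n=G/\Gamma_n$.
\end{defn}

For $1\leq j\leq k$, the map $I+p^kX\mapsto X$ identifies $\Gamma_k/\Gamma_{k+j}$ with the additive group $\slm(\Z/p^j\Z)$. We write $\{g,h\}:=g^{-1}h^{-1}gh$ and $[X,Y]:=XY-YX$. If $g=I+p^iX$ and $h=I+p^jY$ with $i,j\geq1$, then $\{g,h\}-I=(hg)^{-1}(gh-hg)$, and hence
\begin{equation}\label{eq:comm}
\{g,h\}\equiv I+p^{i+j}[X,Y]\pmod{p^{i+j+1}}.
\end{equation}

For $k\geq2$ we have $(I+p^kX)^p\equiv I+p^{k+1}X\pmod{p^{k+2}}$. It follows that a subset of $G$ which generates $G_3$ generates every $G_n$. In particular, for $n\geq 3$ any lift of a generating set of $G_n$ generates a dense subgroup of $G$.

From now on $S\subseteq G$ is an arbitrary set generating a dense subgroup. By a \emph{word} we mean an element of $\langle S\rangle$, and its \emph{length} is taken with respect to $S\cup S^{-1}$.

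\begin{defn}
For $0\leq i\leq j$, let $D(i,j)$ be the least $t$ such that every element of $\Gamma_i$ is congruent modulo $p^j$ to a word of length at most $t$. Put $D(n):=D(0,n)=\diam(G_n,S)$. For $l\geq1$, let $\Lambda(l)$ be the least length of a word of level exactly $l$.
\end{defn}

Clearly
\[ D(j)\leq D(i)+D(i,j),\qquad 1\leq\Lambda(l)\leq D(l,l+1)\leq D(l+1). \]
Also $D(n)\leq|G_n|$, so any fixed precision is reached by words of bounded length.

We use three results from the literature. Let $\FF$ be the free group on two letters.

\begin{thm}[Breuillard {\cite[Theorem 1.1]{Bre1}}, building on \cite{Bre2}]\label{thm:tits}
For every $d$ there is an integer $N(d)$ with the following property. If $F\subset GL_d(\CC)$ is finite, symmetric and contains $1$, then either $F^{N(d)}$ contains two elements that freely generate a non-abelian free group, or $\langle F\rangle$ is virtually solvable.
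\end{thm}

\begin{thm}[Jordan, Platonov, Zassenhaus; see {\cite[Chapters 3 and 10]{We}}]\label{thm:law}
A virtually solvable subgroup of $GL_d(\CC)$ has a solvable subgroup whose index and derived length are bounded in terms of $d$. Consequently, there is a nontrivial $\omega\in\FF$, depending only on $d$, that is a law in all virtually solvable subgroups of $GL_d(\CC)$.
\end{thm}

\begin{thm}[D'Andrea, Krick and Sombra \cite{DKS}]\label{thm:null}
Fix $r,s\geq1$ and a nonzero $f\in\Z[x_1,\ldots,x_r]$. Let $H\geq1$, and let $f_1,\ldots,f_s\in\Z[x_1,\ldots,x_r]$ have degree at most $H$ and coefficients of absolute value at most $e^H$. Suppose that $f$ vanishes at every common complex zero of the $f_i$. Then
\[ Af^{\mu}=g_1f_1+\cdots+g_sf_s \]
for some $g_i\in\Z[x_1,\ldots,x_r]$ and some integers $A\neq0$ and $\mu\geq0$ with
\[ \mu,\ \log|A|\ \leq\ C(r,s,f)\cdot H^{r+1}. \]
\end{thm}

This is the strong arithmetic Nullstellensatz of \cite{DKS} (Theorem 0.2 in the arXiv version), applied to affine $r$-space. There the $f_i$ are assumed nonconstant. This is harmless: zero polynomials can be discarded, and if some $f_i$ is a nonzero constant we take $A=f_i$ and $\mu=0$.

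\section{Statement of the main results}

We begin with a fact about the Lie algebra and its consequences for the group. The constant $c$ is what allows us to treat all primes.

\begin{lem}\label{lem:lie}
Let $X\in M_m(\Zp)$ satisfy $v(X)=0$ and $v(\tr X)>c$. Then every element of $p^c\slm(\Zp)$ is a sum of $q$ matrices of the form $\pm gXg^{-1}$ with $g\in G$.
\end{lem}

\begin{lem}\label{lem:conj}
Let $k,l>c$. Then
\begin{enumerate}
\item[(a)] $D(k+c,k+j)\leq q\left(\Lambda(k)+2D(j)\right)$ whenever $c\leq j\leq k$;
\item[(b)] $D(k+c,k+c+1)\leq C\Lambda(k)$;
\item[(c)] $\Lambda(k+l+2c)\leq C\left(\Lambda(k)+\Lambda(l)\right)$.
\end{enumerate}
\end{lem}

The next two lemmas are the $p$-adic forms of the constructions of Elkasapy and Yehuda. Let $F_0=F_1=1$ and $F_{s+2}=F_{s+1}+F_s$.

\begin{lem}\label{lem:fib}
Assume $(p,m)\neq(2,2)$. For $k>c$ and $s\geq0$ we have
\[ \Lambda\left(F_s\cdot(k+c)\right)\leq C2^s\Lambda(k). \]
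\end{lem}

\begin{lem}\label{lem:trib}
Assume $m=2$. For $k>c+1$ and $s\geq0$ there is an integer $l$ with
\[ k\tau^s/C\leq l\leq Ck\tau^s\qquad\text{and}\qquad\Lambda(l)\leq C2^s\Lambda(k). \]
\end{lem}

Theorem \ref{thm:main} is deduced from three propositions. The first raises the level of a given word. The second turns words of suitable levels into a diameter bound. The third supplies the word with which we start.

\begin{prop}\label{prop:boost}
For every $\delta\in(0,1)$ there is a constant $C_\delta\geq 1$ with the following property. If $k\geq C_\delta$ and $x\geq C_\delta k$, then some integer $l\in[(1-\delta)x,x]$ satisfies
\[ \Lambda(l)\leq C_\delta\,(x/k)^{\alpha}\Lambda(k). \]
\end{prop}

\begin{prop}\label{prop:zig}
For every $d>1$ there are $\delta\in(0,1)$ and $C_d$ with the following property. Let $n_0\geq C_d$ and $B>0$. Suppose that $D(n_0)\leq Bn_0^d$, and that for every integer $x\geq n_0/2$ some integer $l\in[(1-\delta)x,x]$ satisfies $\Lambda(l)\leq Bx^d$. Then $D(n)\leq C_dBn^d$ for all $n\geq n_0$.
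\end{prop}

\begin{prop}\label{prop:seed}
For every integer $L\geq1$ there is an integer $k$ with
\[ L\leq k\leq CL^K\qquad\text{and}\qquad\Lambda(k)\leq CL. \]
\end{prop}

The remaining statements are needed only for Theorem \ref{thm:seq}. They assume $p\nmid2m$, so that $c=0$. Put $\beta:=\log_\varphi2$, and note that $\alpha\leq\beta<3/2$.

\begin{lem}\label{lem:mult}
Assume $p\nmid2m$. Then
\begin{enumerate}
\item[(a)] $\Lambda(jl)\leq Cj^\beta\Lambda(l)$ for all $j,l\geq1$;
\item[(b)] $D(x)\leq C(x/n)^\beta D(n)$ for all integers $x\geq n\geq C$.
\end{enumerate}
\end{lem}

We also need to measure the cost of controlling a set of digits that need not be consecutive.

\begin{defn}
Let $P$ be a finite set of positive integers. A nonempty set $W$ of words is \emph{$P$-full} if for all $w\in W$, $i\in P$ and $\gamma\in\Gamma_i$, some $w'\in W$ satisfies $w'\equiv w\gamma\pmod{p^{i+1}}$. Let $\kappa(P)$ be the least $t$ such that some $P$-full set consists of words of length at most $t$.
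\end{defn}

Note that $\kappa$ is monotone in $P$. Intervals inside $\kappa$ are intervals of integers.

\begin{lem}\label{lem:full}
Assume $p\nmid2m$. Then
\begin{enumerate}
\item[(a)] $\kappa(P\cup P')\leq\kappa(P)+\kappa(P')$;
\item[(b)] $\kappa([1,n))\leq D(n)\leq D(i)+\kappa([i,n))$ for $1\leq i\leq n$;
\item[(c)] $\kappa(P+l)\leq C\left(\kappa(P)+\Lambda(l)\right)$ for $l\geq1$.
\end{enumerate}
\end{lem}

The iteration step for Theorem \ref{thm:seq} is the following.

\begin{prop}\label{prop:step}
Assume $p\nmid2m$ and let $\varepsilon>0$. There are constants $M$ and $C_\varepsilon$, depending only on $p,m,\varepsilon$, with the following property. If $n\geq C$ and $T\geq\max\{D(n),Mn\}$, then there is an integer $n'$ with
\[ 2n\leq n'\leq C_\varepsilon n^{3K}\qquad\text{and}\qquad D(n')\leq T\,(n'/n)^{1+\varepsilon}. \]
\end{prop}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:lie}]
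The matrix $X$ is not scalar modulo $p^{v(m)+1}$. Indeed, $X\equiv\lambda I$ would give $m\lambda\equiv\tr X\equiv0$ modulo $p^{v(m)+1}$, so $p\mid\lambda$ and $v(X)>0$.

Conjugation by $I+E_{ji}$ changes the entry $X_{ji}$ into $X_{ji}+X_{ii}-X_{jj}-X_{ij}$. So after conjugating if necessary, we may assume that $v(X_{ji})\leq v(m)$ for some $i\neq j$. For $t\in\Zp$ put
\[ X(t):=(I+tE_{ij})X(I-tE_{ij})=X+t[E_{ij},X]-t^2X_{ji}E_{ij}. \]
Then
\[ X(t+1)-X(t)-X(1)+X(0)=-2tX_{ji}E_{ij}. \]
Since $v(2X_{ji})\leq c$, every element of $p^c\Zp E_{ij}$ is a sum of four matrices of the required form.

Finally, $\slm(\Zp)$ has a basis consisting of $m^2-1$ conjugates of $\pm E_{ij}$ under $G$. Take the off-diagonal matrix units together with the matrices
\[ (I+E_{h+1,h})E_{h,h+1}(I-E_{h+1,h})=E_{h,h+1}-E_{h+1,h}-E_{hh}+E_{h+1,h+1} \]
for $1\leq h<m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conj}]
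(a) Let $u=I+p^kX$ be a word of level $k$ and length $\Lambda(k)$. Since $\det u=1$, we have $v(\tr X)\geq k>c$, so Lemma \ref{lem:lie} applies to $X$.

Any $\gamma\in\Gamma_{k+c}$ is congruent modulo $p^{2k}$ to $I+p^kY$ for some $Y\in p^c\slm(\Zp)$. Write $Y=\sum_{i=1}^q\epsilon_ig_iXg_i^{-1}$ with $\epsilon_i=\pm1$. Choose words $w_i\equiv g_i\pmod{p^j}$ of length at most $D(j)$. Since $j\leq k$,
\[ \prod_{i=1}^q w_iu^{\epsilon_i}w_i^{-1}\equiv\gamma\pmod{p^{k+j}}. \]

(b) Take $j=c+1$ in (a).

(c) By (b) there are words $g$ and $h$, of lengths at most $C\Lambda(k)$ and $C\Lambda(l)$, with
\[ g\equiv I+p^{k+c}E_{12}\pmod{p^{k+c+1}},\qquad h\equiv I+p^{l+c}E_{21}\pmod{p^{l+c+1}}. \]
By \eqref{eq:comm}, the level of $\{g,h\}$ is exactly $k+l+2c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fib}]
We first choose $X_0,X_1\in\slm(\Z)$ so that every term of the sequence $X_{s+2}:=[X_s,X_{s+1}]$ is nonzero modulo $p$. If $m>2$, take $X_0=E_{23}-E_{32}$ and $X_1=E_{31}-E_{13}$. The sequence then cycles, up to sign, through these two matrices and $E_{12}-E_{21}$. If $m=2$ and $p$ is odd, take $X_0=E_{12}+E_{21}$ and $X_1=E_{11}-E_{22}$. Then consecutive terms anticommute, so $X_{s+2}=2X_sX_{s+1}$ is invertible modulo $p$.

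Put $N:=k+c$. By Lemma \ref{lem:conj}(b) there are words $a,b$ of length at most $C\Lambda(k)$ with $a\equiv I+p^NX_0$ and $b\equiv I+p^NX_1$ modulo $p^{N+1}$. Define
\[ x_0:=a,\qquad y_0:=b^{-1}a,\qquad x_{s+1}:=x_sy_s^{-1},\qquad y_{s+1}:=y_s^{-1}x_s. \]
Then $x_1=b$, and $x_s$ is a product of at most $2^{s+1}$ elements of $\{a^{\pm1},b^{\pm1}\}$. Since $y_{s+1}=x_s^{-1}x_{s+1}x_s$, we have $x_{s+2}=\{x_{s+1}^{-1},x_s\}$. By \eqref{eq:comm} and induction,
\[ x_s\equiv I+p^{F_sN}X_s\pmod{p^{F_sN+1}}. \]
So $x_s$ has level exactly $F_sN$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trib}]
We identify scalars with scalar matrices. For $h\in SL_2(\Zp)$ put $t_h:=\frac12\tr h$. Since $\tr h-2=-\det(h-I)$, we have
\begin{equation}\label{eq:trace}
v(\tr h-2)\geq2\nu(h).
\end{equation}
In particular $t_h$ is a unit if $\nu(h)\geq2$.

Put $N:=k+c$, so $2\leq N\leq 2k$. By Lemma \ref{lem:conj}(b) there is a word $a\equiv I+p^NE_{12}\pmod{p^{N+1}}$ of length at most $C\Lambda(k)$. Conjugate $a$ by a word of bounded length that is congruent to $E_{21}-E_{12}$ modulo $p$. This gives a word $b\equiv I-p^NE_{21}\pmod{p^{N+1}}$ with the same trace as $a$. With $t:=t_a=t_b$, write
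\[ a=t+P+Q,\qquad b=t+P-Q, \]
where $P$ and $Q$ have trace zero. The Cayley--Hamilton theorem gives $(P+Q)^2=(P-Q)^2=t^2-1$, so $PQ=-QP$. By \eqref{eq:trace},
\[ 2P\equiv p^N(E_{12}-E_{21}),\qquad 2Q\equiv p^N(E_{12}+E_{21})\pmod{p^{N+1}}. \]

Thus $P,Q,PQ$ anticommute in pairs and have scalar squares. Each of them is a scalar multiple of an element of $GL_2(\Zp)$, so $v$ is additive on their products. Conjugation by $P$ exchanges $a$ and $b$, and conjugation by $Q$ exchanges $a$ and $b^{-1}$. Hence conjugation by any of $P,Q,PQ$ permutes the set $\{a^{\pm1},b^{\pm1}\}$.

Consider an element $h\in\langle a,b\rangle$ of the form $h=t_h+X+Y+Z$, where $X,Y,Z$ are nonzero multiples of $P,Q,PQ$ in some order. Put
\[ h':=h\cdot ZhZ^{-1}=(t_h+X+Y+Z)(t_h-X-Y+Z). \]
Expanding the product gives
\[ h'=t_{h'}+X'+Y'+Z',\qquad (X',Y',Z'):=(2t_hZ,\ 2XZ,\ 2YZ). \]
So $h'$ has the same form as $h$. Its length in the letters $a^{\pm1},b^{\pm1}$ is at most twice that of $h$. The vector of valuations $(v(X),v(Y),v(Z))$ changes by the rule
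\begin{equation}\label{eq:trib}
(x,y,z)\longmapsto(z,\ x+z,\ y+z)+v(2)\cdot(1,1,1).
\end{equation}

We start from
\[ h_0:=a^2b=2t\,ab-b=t_{h_0}+(4t^2-1)P+Q+4tQP \]
and put $h_{s+1}:=h_s'$. By \eqref{eq:trace}, $4t^2-1\equiv3\pmod{p^4}$. So the three initial valuations lie in $[N/2,2N]$. The linear part of \eqref{eq:trib} has nonnegative coefficients, and it has the eigenvector $e:=(1,1+\tau^{-1},\tau)\in[1,2]^3$ with eigenvalue $\tau$. By induction, the vector of valuations of $h_s$ lies coordinatewise between $\frac N4\tau^se$ and $\left(2N\tau^s+\frac{\tau^s-1}{\tau-1}\right)e$. Hence all three valuations lie in $[N\tau^s/4,\,6N\tau^s]$.

It remains to compare these valuations with the level. The identity
\[ 4Z=(h-XhX^{-1})+(h-YhY^{-1})-(h-ZhZ^{-1}) \]
shows that $\nu(h)\leq v(Z)+2$. On the other hand $v(t_h-1)>\nu(h)$ by \eqref{eq:trace}, and so
\[ \nu(h)=v(X+Y+Z)\geq\min\{v(X),v(Y),v(Z)\}. \]
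Therefore $l:=\nu(h_s)$ lies in $[k\tau^s/4,\,14k\tau^s]$. The length of $h_s$ is at most $C2^s\Lambda(k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boost}]
Let $\lambda=\tau$ if $m=2$ and $\lambda=\varphi$ otherwise, so that $\lambda^\alpha=2$. By Lemmas \ref{lem:fib} and \ref{lem:trib} there is a constant $C_1\geq1$ such that for every $s\geq0$ some integer $l_s$ satisfies
\[ k\lambda^s/C_1\leq l_s\leq C_1k\lambda^s,\qquad \Lambda(l_s)\leq C_12^s\Lambda(k). \]
Take the largest $s\geq0$ with $C_1k\lambda^s\leq\delta x/2$; it exists if $C_\delta$ is large. Then
\[ \frac{\delta x}{4C_1^2}\leq l_s\leq\frac{\delta x}2,\qquad 2^s\leq(x/k)^\alpha, \]
and $l_s>2c$ if $C_\delta$ is large.

Consider the numbers $t(l_s+2c)-2c$ for $t=1,2,\ldots$. They start at $l_s$ and increase in steps of at most $\delta x$. So one of them, say $l$, lies in $[(1-\delta)x,x]$, and for it $t\leq x/l_s\leq4C_1^2/\delta$. Applying Lemma \ref{lem:conj}(c) $t-1$ times gives $\Lambda(l)\leq C^t\Lambda(l_s)$, which proves the claim.
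\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zig}]
Since $d>1$, we can choose $0<\delta\leq1/6$ with $2q(3\delta)^d\leq\delta/2$. Put $A:=6q/\delta$ and $C_d:=\max\{A+1,(c+1)/\delta\}$. We prove by induction that
\[ D(n)\leq D(n_0)+ABn^d\qquad\text{for all }n\geq0. \]
This suffices, because $D(n_0)\leq Bn^d$ for $n\geq n_0$. The claim is clear for $n\leq n_0$.

Let $n>n_0$ and $n_1:=\lfloor(1-\delta)n\rfloor$. Since $\delta n\geq c+1$, we have $n_1-c\geq(1-2\delta)n\geq n_0/2$. The hypothesis for $x=n_1-c$ gives an integer $k$ with
\[ (1-3\delta)n\leq k\leq n_1-c,\qquad\Lambda(k)\leq Bn^d. \]
Then $k>c$, and $j:=n-k$ satisfies $c\leq j\leq3\delta n\leq k$. By Lemma \ref{lem:conj}(a) and the induction hypothesis,
\[ D(n_1,n)\leq D(k+c,k+j)\leq qBn^d+2q\left(D(n_0)+AB(3\delta n)^d\right)\leq\left(3q+\tfrac12A\delta\right)Bn^d. \]
The right-hand side equals $A\delta Bn^d$. Since $n_1^d\leq(1-\delta)n^d$, we get
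\[ D(n)\leq D(n_1)+D(n_1,n)\leq D(n_0)+A(1-\delta)Bn^d+A\delta Bn^d, \]
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seed}]
We work with pairs of \emph{conjugate} matrices, up to simultaneous conjugation and scaling. Such pairs depend on only $r:=m^2-m=K-1$ parameters.

\emph{Step 1: coordinates.} Let $x=(t_2,\ldots,t_m;\ y_{ij}:2\leq i,j\leq m)$ be $r$ variables. Let $U(x):=\diag(1,t_2,\ldots,t_m)$. Let $V(x)$ be the matrix whose first row and first column consist of ones and whose other entries are the $y_{ij}$. Put $\Delta:=\det U\cdot\det V$. When $\Delta(x)\neq0$, let $a_x$ and $b_x$ be the images of $U(x)$ and $V(x)U(x)V(x)^{-1}$ in $PGL_m$.

The family $(a_x,b_x)$ arises as follows. Suppose that $a=h\cdot\diag(\lambda_1,\ldots,\lambda_m)\cdot h^{-1}$, and that $g':=h^{-1}gh$ has no zero entry in its first row or first column. Put
\begin{equation}\label{eq:coords}
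t_i:=\frac{\lambda_i}{\lambda_1},\qquad y_{ij}:=\frac{g'_{ij}\,g'_{11}}{g'_{i1}\,g'_{1j}},\qquad h_1:=h\cdot\diag(g'_{11},\ldots,g'_{m1}).
\end{equation}
Then $gh$ equals $h_1V(x)$ times a diagonal matrix, and so
\begin{equation}\label{eq:normal}
h_1^{-1}ah_1=\lambda_1U(x),\qquad h_1^{-1}(gag^{-1})h_1=\lambda_1V(x)U(x)V(x)^{-1}.
\end{equation}

For $w\in\FF$, let $W_w\in M_m(\Z[x])$ be obtained from $w$ by substituting
\[ U,\qquad \adj U,\qquad VU\adj V,\qquad V(\adj U)(\adj V) \]
for the first letter, its inverse, the second letter and its inverse. Here $\adj$ is the adjugate. When $\Delta(x)\neq0$, the matrix $W_w(x)$ represents $w(a_x,b_x)$. Call the off-diagonal entries of $W_w$ and the differences of its diagonal entries the \emph{equations} of $w$. They vanish at $x$ exactly when $W_w(x)$ is scalar. If $w$ has length at most $\ell$, where $\ell\geq1$, then its equations have degree at most $C\ell$ and coefficients of absolute value at most $e^{C\ell}$.

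\emph{Step 2: an auxiliary polynomial.} Embed $PGL_m(\CC)$ in $GL_{m^2}(\CC)$ through the conjugation action on matrices. Let $N_0:=N(m^2)$ and $\omega$ be given by Theorems \ref{thm:tits} and \ref{thm:law}.

The pairs $(a,g)\in GL_m(\CC)^2$ for which $\omega(a,gag^{-1})$ is not scalar form an open set. This set is nonempty, because $I+2E_{12}$ and $I+2E_{21}$ are conjugate and freely generate a free group, which has trivial center. The pairs to which \eqref{eq:normal} applies are dense. Hence some equation $f_0$ of $\omega$ is not the zero polynomial. Put $f:=\Delta f_0$. This polynomial depends only on $m$.

\emph{Step 3: two words of bounded length.} The points $x\in\Zp^r$ for which $\Delta(x)$ is a unit and $\det U(x)$ is an $m$-th power in $\Zp^\times$ form an open set. It is nonempty: take $t_i=1$ and $y_{ij}=1+\delta_{ij}$. Fix a point $x_*$ of this set such that $f(x_*)\neq0$ and the diagonal entries of $U(x_*)$ are distinct. Let $a_*\in G$ be a scalar multiple of $U(x_*)$, and let
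\[ g_*:=V(x_*)\cdot\diag\left(\det V(x_*)^{-1},1,\ldots,1\right)\in G. \]

Let $(a,g)\in G^2$ be close to $(a_*,g_*)$. By Hensel's lemma, $a$ is diagonalized by a matrix $h\in GL_m(\Zp)$ close to $I$, with eigenvalues close to those of $a_*$. So \eqref{eq:coords} gives $h_1\in GL_m(\Zp)$ and a point $x_S\in\Zp^r$ close to $x_*$. Hence there is a fixed neighborhood of $(a_*,g_*)$ on which $\Delta(x_S)$ is a unit and
\[ v(f(x_S))=v(f(x_*))=:c_1. \]
Choose words $a,g$ of length at most $C$ with $(a,g)$ in this neighborhood, and put $b:=gag^{-1}$. By \eqref{eq:normal}, $W_w(x_S)$ is a unit multiple of $h_1^{-1}w(a,b)h_1$ for every $w\in\FF$. Therefore
\begin{equation}\label{eq:level}
v(\phi(x_S))\geq\nu(w(a,b))\qquad\text{for every equation $\phi$ of $w$.}
\end{equation}

\emph{Step 4: pigeonhole and Nullstellensatz.} Choose an integer $\ell\leq CL$ with $2^\ell>|G_L|$. Let $y,z\in\FF$ have length at most $N_0$. Among the $2^\ell$ positive words of length $\ell$ in two letters, two take the same value modulo $p^L$ at the pair $(y(a,b),z(a,b))$. Their quotient is a \emph{nontrivial} element $\rho_{y,z}\in\FF$. Then $w_{y,z}:=\rho_{y,z}(y,z)$ has length at most $CL$, and
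\[ \nu(w_{y,z}(a,b))\geq L. \]

Let $f_1,\ldots,f_s$ be the equations of all the $w_{y,z}$. Their number $s$ is bounded in terms of $m$. Let $x\in\CC^r$ be a common zero of the $f_i$ with $\Delta(x)\neq0$. Then every pair of elements of length at most $N_0$ in $a_x,b_x$ satisfies a nontrivial relation. By Theorem \ref{thm:tits}, the group $\langle a_x,b_x\rangle$ is virtually solvable. Hence $\omega(a_x,b_x)=1$ and $f_0(x)=0$. This shows that $f$ vanishes at every common zero of the $f_i$.

Apply Theorem \ref{thm:null} with $H=CL$, and evaluate the resulting identity at $x_S$. We obtain
\[ \min_i v(f_i(x_S))\leq v(A)+\mu c_1\leq CL^{r+1}=CL^K. \]
By \eqref{eq:level}, one of the words $w_{y,z}(a,b)$ has level $k\leq CL^K$. This word has length at most $CL$, and $k\geq L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $n\geq3$ and lift the given generating set to a set $S\subseteq G$. Note that $d_m>1$. Let $\delta$ be given by Proposition \ref{prop:zig} for $d=d_m$, let $C_\delta$ be given by Proposition \ref{prop:boost}, and let $C_2$ be the constant in Proposition \ref{prop:seed}.

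For an integer $x$ larger than a suitable constant, put
\[ L:=\left\lfloor\left(\frac{x}{C_2C_\delta}\right)^{1/K}\right\rfloor\geq C_\delta. \]
Proposition \ref{prop:seed} gives $k$ with $L\leq k\leq x/C_\delta$ and $\Lambda(k)\leq C_2L$. Proposition \ref{prop:boost} then gives $l\in[(1-\delta)x,x]$ with
\[ \Lambda(l)\leq CL\,(x/L)^\alpha\leq Cx^{\alpha-(\alpha-1)/K}=Cx^{d_m}. \]
For a sufficiently large constant $n_0$ we also have $D(n_0)\leq|G_{n_0}|\leq C$. Proposition \ref{prop:zig} now yields $D(n)\leq Cn^{d_m}$ for all $n\geq1$. Since $\log|G_n|$ is comparable to $n$, the theorem follows.
\end{proof}

In the rest of the proofs $p\nmid2m$, so $c=0$.

\begin{proof}[Proof of Lemma \ref{lem:mult}]
(a) Let $C_3\geq1$ be the constant in Lemma \ref{lem:conj}(c), and choose $\eta\in(0,1)$ with $C_3\eta^\beta\leq1/2$. We show $\Lambda(jl)\leq Aj^\beta\Lambda(l)$ by induction on $j$, for a large constant $A$. For $j<1/\eta$ this follows from Lemma \ref{lem:conj}(c).

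Otherwise let $F_s$ be the largest Fibonacci number not exceeding $\eta j$. Write $j=tF_s+j'$ with $1\leq t\leq2/\eta$ and $0\leq j'<\eta j$. Since $2^s\leq2F_s^\beta$, Lemmas \ref{lem:fib} and \ref{lem:conj}(c) give $\Lambda(tF_sl)\leq C_4j^\beta\Lambda(l)$. This settles the case $j'=0$. If $j'>0$, then
\[ \Lambda(jl)\leq C_3\left(C_4j^\beta+A(\eta j)^\beta\right)\Lambda(l)\leq Aj^\beta\Lambda(l), \]
provided $A\geq2C_3C_4$.

(b) Take $\delta$ from Proposition \ref{prop:zig} with $d=\alpha$, and put $k:=\lfloor n/(2C_\delta)\rfloor$. Then $\Lambda(k)\leq D(n)$. By Proposition \ref{prop:boost}, the hypotheses of Proposition \ref{prop:zig} hold with $n_0=n$ and $B=CD(n)n^{-\alpha}$. The claim follows, because $\alpha\leq\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:full}]
(a) Since each $\Gamma_i$ is normal in $G$, the product of a $P$-full set and a $P'$-full set is $(P\cup P')$-full.

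(b) The set of all words of length at most $D(n)$ is $[1,n)$-full. This gives the first inequality. Now let $W$ be $[i,n)$-full and fix $w_0\in W$. Correcting one digit at a time, we see that every element of $w_0\Gamma_i$ is congruent modulo $p^n$ to an element of $W$. Every element of $G$ can be moved into $w_0\Gamma_i$ by left multiplication by a word of length at most $D(i)$. This gives the second inequality.

(c) Let $W_0$ be a $P$-full set of words of length at most $\kappa(P)$, and fix $w_0\in W_0$. Then $W:=\Gamma_1\cap w_0^{-1}W_0$ is also $P$-full, and its words have length at most $2\kappa(P)$.

Let $E$ run over the off-diagonal matrix units, in a fixed order. By Lemma \ref{lem:conj}(b) there are words $z_E\equiv I+p^lE\pmod{p^{l+1}}$ of length at most $C\Lambda(l)$. It suffices to show that
\[ W':=\Big\{\prod_Ew_Ez_Ew_E^{-1}:\ w_E\in W\Big\} \]
is $(P+l)$-full.

Let $i\in P$ and $Z\in\slm(\Fp)$. Since $p$ is odd, we can write $Z=\sum_E[Y_E,E]$ with $Y_E\in\slm(\Fp)$. Given an element of $W'$, replace each $w_E$ by an element $w_E\gamma_E\in W$ with $\gamma_E\equiv I+p^iY_E\pmod{p^{i+1}}$. By \eqref{eq:comm},
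\[ \gamma_Ez_E\gamma_E^{-1}=z_E\{z_E,\gamma_E^{-1}\}\equiv z_E\left(I+p^{i+l}[Y_E,E]\right)\pmod{p^{i+l+1}}. \]
All the $w_E$ and $z_E$ lie in $\Gamma_1$, which centralizes $\Gamma_{i+l}/\Gamma_{i+l+1}$. So modulo $p^{i+l+1}$ the given element is multiplied by $I+p^{i+l}Z$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $M\geq2$ be an integer to be chosen at the end. The constants $C$ below do not depend on $M$. Proposition \ref{prop:seed} with $L=Mn$ gives $k$ with
\[ Mn\leq k\leq C(Mn)^K,\qquad\Lambda(k)\leq CT. \]
Let $R$ be the least power of $2$ with $Rn\geq k$. Then $R\geq M$ and $Rn/2<k\leq Rn$. The levels between $n$ and $k$ may be expensive. We will show that the level $k$ is cheap enough to make up for this by the time we reach $n':=R^2k$.

By Lemma \ref{lem:mult}(b), $D(2n+2)\leq CT$. Hence $\kappa([1,n])\leq CT$, and by Lemma \ref{lem:conj}(c), $\Lambda(k+i)\leq CT$ for $0\leq i\leq2n+1$. Now let $j\geq1$ and $0\leq i\leq2jn$. Write $i=ji_1+i_2$ with $0\leq i_2<j$. Then
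\[ jk+i=(j-i_2)(k+i_1)+i_2(k+i_1+1), \]
so Lemmas \ref{lem:mult}(a) and \ref{lem:conj}(c) give
\begin{equation}\label{eq:triangle}
\Lambda(jk+i)\leq Cj^\beta T\qquad(j\geq1,\ 0\leq i\leq2jn).
\end{equation}

For $J$ a power of $2$, put $J^*:=\min\{J,R\}$ and
\[ Q_J:=\{jk+i:\ J\leq j<2J,\ 1\leq i\leq nJ^*\},\qquad e(J):=\frac{\kappa(Q_J)}{JJ^*T}. \]
Since $Q_1=[1,n]+k$, Lemma \ref{lem:full}(c) gives $e(1)\leq C$.

Let $J_0<J$ be powers of $2$. Then $Q_J$ is the union of $JJ^*/(J_0J_0^*)$ translates $Q_{J_0}+jk+i$. Here $j$ runs over the multiples of $J_0$ in $[J-J_0,\,2J-2J_0]$, and $i$ runs over the multiples of $nJ_0^*$ in $[0,nJ^*)$. These satisfy $J/2\leq j\leq2J$ and $i\leq2jn$. So Lemma \ref{lem:full}(a),(c) and \eqref{eq:triangle} give
\begin{equation}\label{eq:rec}
e(J)\leq C\left(e(J_0)+\frac{J^\beta}{J_0J_0^*}\right).
\end{equation}

Taking $J_0=1$ shows that $e(J)$ is bounded when $J$ is bounded. If $J\leq R^2$ is large, let $J_0$ be the least power of $2$ with $J_0\geq J^{2\beta/3}$. Since $2\beta/3<0.97$, we have $J_0\leq J^{0.98}$. Since $J_0\leq R^2$, we have $J_0J_0^*\geq J_0^{3/2}\geq J^\beta$. So \eqref{eq:rec} gives $e(J)\leq C(e(J_0)+1)$. After $O(\log\log J)$ such steps we reach a bounded value of $J$. Therefore
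\[ e(J)\leq C(\log 2R)^C\qquad\text{for all }J\leq R^2. \]

For $J\geq R$ the set $Q_J$ contains the whole interval $(Jk,2Jk]$, because $nR\geq k$. Summing over $J=R,2R,\ldots,R^2/2$, we get
\[ \kappa\left((Rk,n']\right)\leq C(\log2R)^CR^3T. \]
By Lemma \ref{lem:mult}(b), $D(Rk+1)\leq CR^{2\beta}T\leq CR^3T$. Since $n'/n\geq R^3/2$, Lemma \ref{lem:full}(b) now gives
\[ D(n')\leq C(\log2R)^C\,T\cdot\frac{n'}n. \]
As $R\geq M$, this is at most $T(n'/n)^{1+\varepsilon}$ once $M$ is large enough in terms of $\varepsilon$. Finally, $2n\leq n'\leq4k^3\leq C(Mn)^{3K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Let $n_1$ be a constant for which Proposition \ref{prop:step} applies, and put $T_1:=\max\{|G_{n_1}|,Mn_1\}$. Given $n_i$ and $T_i\geq\max\{D(n_i),Mn_i\}$, let $n_{i+1}$ be the integer provided by the proposition, and put
\[ T_{i+1}:=T_i\,(n_{i+1}/n_i)^{1+\varepsilon}. \]
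Then again $T_{i+1}\geq\max\{D(n_{i+1}),Mn_{i+1}\}$. We obtain a sequence with
\[ 2n_i\leq n_{i+1}\leq C_\varepsilon n_i^{3K},\qquad D(n_i)\leq T_1\,(n_i/n_1)^{1+\varepsilon}. \]
The first term with $n_i\geq N$ has the required properties.

If $S$ is finite, counting words gives $D(n)\geq\log|G_n|/\log(2|S|+1)$. This proves the last assertion.
\end{proof}

\begin{rem}
The only obstacle to the exponent $1+\varepsilon$ in Theorem \ref{thm:main} is the upper bound in Proposition \ref{prop:seed}. If that proposition held with some $K'\geq1$ in place of $K$, the proof above would give every exponent larger than $\alpha-(\alpha-1)/K'$. We do not know how to take $K'$ close to $1$.
\end{rem}

\end{document}
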